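\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\T{{\mathcal T}}
\def\Ell{{\mathcal E}}
\def\symdif{\,\Delta\,}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\bh{{\mathbf h}}
\def\bv{{\mathbf v}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Stability for Gowers norms of sets]
{An elementary proof of stability \\ for Gowers norms of Euclidean sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a subset of $\R^d$ whose Gowers norm of order $k\ge2$
is nearly maximal, given its measure, is close to an ellipsoid.
No inverse theorem for the Riesz-Sobolev inequality or for sumsets is needed,
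and no spectral analysis.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$ and $k\ge2$. For $\alpha\in\{0,1\}^k$ and
$\bx=(x_0,\dots,x_k)\in(\R^d)^{k+1}$ put $L_\alpha\bx=x_0+\sum_{j=1}^k\alpha_jx_j$.
The Gowers form and the Gowers norm of real-valued functions on $\R^d$ are given by
\[
\T(f_\alpha)=\int\prod_{\alpha\in\{0,1\}^k}f_\alpha(L_\alpha\bx)\,d\bx,
\qquad
\Lambda(f)=\norm{f}_{U_k}^{2^k}=\T(f,\dots,f).
\]
The same symbols are used in every dimension, and a set appearing as an argument
stands for its indicator function. Sets are Lebesgue measurable, $|E|$ is the
measure of $E$, and $E^\star$ is the ball about the origin with that measure.
We write $B$ for the ball about the origin of measure $1$, and $\gamma=\Lambda(B)$.

The inequality of Rogers \cite{rogers} and Brascamp, Lieb, and Luttinger \cite{BLL}
asserts that for sets of finite measure,
\begin{equation}\label{eq:BLL}
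\T(E_\alpha)\le\T(E_\alpha^\star),\qquad\text{and so}\qquad
\Lambda(E)\le\Lambda(E^\star)=\gamma|E|^{k+1}.
\end{equation}
Call $E$ a \emph{maximizer} if $0<|E|<\infty$ and $\Lambda(E)=\gamma|E|^{k+1}$.
Invertible affine maps leave $\Lambda(E)/|E|^{k+1}$ unchanged, so ellipsoids are maximizers.
We prove the following two converses, which are Theorems~1.1 and 1.3 of Christ \cite{christ}.
The second is the main theorem of that paper.

\begin{theorem}\label{thm:1}
Let $d\ge1$ and $k\ge2$. Every maximizer differs from an ellipsoid by a null set.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $d\ge1$, $k\ge2$, and $\eps>0$. There is $\delta>0$ with the following property.
If $E\subset\R^d$, $0<|E|<\infty$, and $\norm{E}_{U_k}\ge(1-\delta)\norm{E^\star}_{U_k}$,
then $|E\symdif\Ell|<\eps|E|$ for some ellipsoid $\Ell$.
\end{theorem}

The argument in \cite{christ} rests on Burchard's description of equality in the
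Riesz-Sobolev inequality \cite{burchard} and on its stable version
\cite{christRS1,christRSd}, which was obtained from an inverse theorem for sumsets and
a long induction on the dimension. As written, the reduction to those results
requires $d=1$ or $k=2$; see Remark~\ref{rem:lens}.
A second method was introduced by Christ \cite{christsharp,christBLL} and extended by
Christ and O'Neill \cite{CO} to a large class of multilinear forms in dimensions $d\ge2$.
It uses continuous symmetrization to reach a neighborhood of the ball, reduces to
perturbations near the sphere, and then establishes a spectral gap for the second variation
modulo the affine group. That method gives more than Theorem~\ref{thm:2}, namely
the optimal rate $\eps=O(\delta^{1/2})$. Ours, like that of \cite{christ}, gives no rate.

We keep the first step of the second method, the passage to a neighborhood of the ball.
In place of the perturbative analysis we use a compactness lemma
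(Lemma~\ref{lemma:compact}) and a direct proof of Theorem~\ref{thm:1}.
The idea of the lemma is as follows. Let $f$ be a weak limit of a maximizing sequence of sets of
measure $1$, and let $\sigma=1-\int f^2$. Strict concavity of $t^{(k+1)/2^k}$ shows that
$\Lambda(f)$ falls short of $\gamma$ by at least a multiple of $\sigma^2$.
Oscillation about $f$ can make up only $O(\sigma^3)$, since no three vertices of a cube
are collinear. Hence $\sigma$ vanishes if it is small.
Splitting a functional about a weak limit is a familiar device, for which see
Brezis and Lieb \cite{BL}. Other borrowed ideas are credited where they occur.

The classical facts that we use are listed in \S\ref{section:prelim}.
In \S\ref{section:chain} an arbitrary set is joined to the ball by small steps.
Theorem~\ref{thm:1} is proved in \S\ref{section:equality}, and
Theorem~\ref{thm:2} in \S\ref{section:near}.

\section{Preliminaries}\label{section:prelim}

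The integer vectors $(1,\alpha)$ span $\R^{k+1}$, and any three of them are linearly independent.
Thus any three indices lie in a set $J$ of $k+1$ indices for which
$(L_\alpha\bx:\alpha\in J)$ is a system of coordinates, with Jacobian at least $1$
in absolute value. Call such a set $J$ a \emph{basis}. Changing variables gives
\begin{equation}\label{eq:basis}
|\T(f_\alpha)|\le\prod_{\alpha\in J}\norm{f_\alpha}_1
\qquad\text{if $J$ is a basis and all $|f_\alpha|\le1$.}
\end{equation}
By multilinearity, $\T$ is therefore $L^1$ continuous on integrable functions with values in $[0,1]$.
We also use the Gowers-Cauchy-Schwarz inequality \cite{taovu,eisnertao},
\begin{equation}\label{eq:GCS}
\T(E_\alpha)\le\prod_\alpha\Lambda(E_\alpha)^{1/2^k}.
\end{equation}

Given a unit vector $u$, write points of $\R^d$ as $(y,z)=y+zu$ with $y\in u^\perp$,
and let $E_y=\{z:(y,z)\in E\}$. The Steiner symmetral $S_uE$ is the set whose
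slices are the intervals $(E_y)^\star$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\Lambda(E)=\int_{(u^\perp)^{k+1}}\T(E_{L_\alpha\by})\,d\by,
\end{equation}
so $\Lambda(E)\le\Lambda(S_uE)$ by \eqref{eq:BLL}.
It is classical that $|S_uE\symdif S_uF|\le|E\symdif F|$, and that any set $E$ of finite
measure can be brought arbitrarily close to $E^\star$ in $L^1$ by finitely many
Steiner symmetrizations \cite{BLL,liebloss}.

Lastly, the Brunn-Minkowski theorem \cite[Theorem~7.1.1]{schneider} says that if $P,P'$ are compact convex
sets of the same positive measure and $0<t<1$, then $|(1-t)P+tP'|\ge|P|$, with equality only if
$P'$ is a translate of $P$. Both parts of the following consequence are known:
see \cite{BLL} for (a), and \cite{christBLL} for a more general form of (b).

\begin{lemma}\label{lemma:intervals}
For $\alpha\in\{0,1\}^k$ let $w_\alpha>0$ and $c_\alpha\in\R$, and put
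$\varphi(r)=\T([rc_\alpha-w_\alpha,rc_\alpha+w_\alpha])$.
\begin{itemize}
\item[(a)] $\varphi$ is nonincreasing on $[0,\infty)$.
\item[(b)] If $\varphi(1)=\varphi(0)$ and $\min w_\alpha\ge(1-\frac1k)\max w_\alpha$,
then $c_\alpha$ is an affine function of $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\varphi(r)=|P_r|$, where
\[P_r=\{\bx\in\R^{k+1}:|L_\alpha\bx-rc_\alpha|\le w_\alpha\text{ for all }\alpha\}.\]
If $0\le s<r$ then $P_s$ contains a convex combination of $P_r$ and $P_{-r}=-P_r$. This gives (a).

In (b), the inclusion $P_0\supset\frac12(P_1+P_{-1})$ and the case of equality give
$P_1=P_0+\bv$ for some $\bv$. Fix $\alpha$. The function
$\beta\mapsto w_\alpha(1-\frac1k\sum_j|\beta_j-\alpha_j|)$ is affine on $\{0,1\}^k$,
so equals $L_\beta\bx$ for some $\bx$. Then $L_\alpha\bx=w_\alpha$, and $\pm\bx\in P_0$
by the hypothesis on the lengths. Hence $|L_\alpha\bv-c_\alpha\pm w_\alpha|\le w_\alpha$
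for both signs, so $c_\alpha=L_\alpha\bv$.
\end{proof}

\section{A chain of sets}\label{section:chain}

The next lemma comes from the sliding construction of \cite{rogers,BLL}.
It is a discrete substitute for the flow used in \cite{christsharp,CO}.

\begin{lemma}\label{lemma:chain}
Let $|E|=1$, $a<\Lambda(E)$, and $\eta>0$. There are sets $E=F_0,F_1,\dots,F_N=B$
of measure $1$ such that $\Lambda(F_j)>a$ and $|F_{j-1}\symdif F_j|<\eta$ for $1\le j\le N$.
\end{lemma}

\begin{proof}
Finitely many Steiner symmetrizations bring $E$ within $\eta$ of $B$ without decreasing $\Lambda$.
It is therefore enough to join $E$ to $S_uE$ by such a chain. Since $\Lambda$ and $S_u$ are
continuous, at the cost of one step at each end we may suppose that $E$ is a finite
union of nonoverlapping boxes $Q\times[c-w,c+w]$, whose bases $Q$ are cubes of one grid in $u^\perp$.
(If $d=1$ the bases are absent.)

Replace every center $c$ by $rc$, and let $r$ decrease from $1$.
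As soon as two boxes with the same base touch, merge them and start again.
After finitely many mergers at most one box lies over each base; then $r$ decreases to $0$,
and we arrive at $S_uE$. This path of sets of measure $1$ is continuous in $L^1$.
Between mergers, multilinearity and Fubini's theorem express $\Lambda$ as a sum of functions
$\varphi(r)$ of the kind in Lemma~\ref{lemma:intervals}, with constant nonnegative coefficients.
So $\Lambda$ never decreases along the path, and closely spaced points on it form the required chain.
\end{proof}

\section{Cases of equality}\label{section:equality}

As in \cite{burchard}, we treat the line first and then pass to higher dimensions by slicing.

\begin{lemma}\label{lemma:line}
A maximizer $G\subset\R$ is an interval up to a null set.
\end{lemma}

\begin{proof}
The substitution $(x_0,x_j)\mapsto(x_0+x_j,-x_j)$ permutes the vertices $L_\alpha\bx$,
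so the region $x_1,\dots,x_k>0$ contributes $2^{-k}\Lambda(G)$ to $\Lambda(G)$.
Put $z_j=x_0+\dots+x_j$. Then $2^{-k}\Lambda(G)$ is the measure of the set of
tuples $z_0<\dots<z_k$ in $G$ for which the remaining vertices also belong to $G$.
All vertices lie in $[z_0,z_k]$, so for the interval $G^\star$ the last condition is automatic.
The increasing tuples have total measure $|G|^{k+1}/(k+1)!$ for both $G$ and $G^\star$.
Hence the condition holds for almost every increasing tuple in $G$.

One of the vertices is $x_0+x_2=z_0+z_2-z_1$, and $|G\cap(z_2,\infty)|>0$ for almost every
$z_2\in G$. It follows that
\begin{equation}\label{eq:reflect}
\int_a^b\one_G(z)\big(1-\one_G(a+b-z)\big)\,dz=0
\end{equation}
for almost every pair $a<b$ in $G$. By continuity, \eqref{eq:reflect} holds for all $a<b$
in the closed support $F$ of the measure $\one_G\,dz$.

Let $b\in F$ with $b>\inf F$, and choose a density point $a<b$ of $G$.
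By \eqref{eq:reflect}, $|G\cap[b-r,b]|\ge|G\cap[a,a+r]|$ for small $r>0$.
Thus $G$ has density $1$ from the left at $b$. In particular $b$ is not the right endpoint
of a gap in $F$, so $F$ is an interval. Lebesgue's density theorem gives
$|F\setminus G|=0$, while $|G\setminus F|=0$ by the definition of $F$.
\end{proof}

Now let $d\ge2$ and let $E$ be a maximizer. For every direction $u$ we have
$\Lambda(E)=\Lambda(S_uE)$, so by \eqref{eq:BLL} and \eqref{eq:fubini},
\begin{equation}\label{eq:slices}
\T(E_{L_\alpha\by})=\T\big((E_{L_\alpha\by})^\star\big)
\qquad\text{for almost every }\by\in(u^\perp)^{k+1}.
\end{equation}

\begin{lemma}\label{lemma:convex}
A maximizer $E\subset\R^d$ is an open convex set up to a null set.
\end{lemma}

\begin{proof}
Replace $E$ by its set of density points, and fix $u$.
Choose $\bh_n\to0$ in $(u^\perp)^k$ such that the equation in \eqref{eq:slices} holds at
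$\by=(y,\bh_n)$ for almost every $y$. Translation is continuous in $L^1$, so along a
subsequence $|E_{L_\alpha(y,\bh_n)}\symdif E_y|\to0$ for all $\alpha$ and almost every $y$.
In the limit $\Lambda(E_y)=\Lambda((E_y)^\star)$. By Lemma~\ref{lemma:line},
almost every slice $E_y$ is an interval, possibly empty, up to a null set.

This is so for every $u$. Using polar coordinates for $x'-x$, we conclude that
$(1-t)x+tx'\in E$ for almost every $(x,x',t)\in E\times E\times(0,1)$.
Thus for almost every $t\in(0,1)$, the continuous function $g_t=\one_{(1-t)E}*\one_{tE}$
vanishes almost everywhere outside $E$. For such $t$,
\[
E\subset(1-t)E+tE\subset\{g_t>0\}\subset E.
\]
For the middle inclusion, if $p=(1-t)x+tx'$ with $x,x'\in E$, then $(1-t)x$ is a density point of both
$(1-t)E$ and $p-tE$, whose intersection has measure $g_t(p)$.
The last inclusion holds because an open set contained in $E$ up to a null set consists of density points.
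So $E$ is open, and $(1-t)E+tE=E$ for a dense set of $t\in(0,1)$. These two properties imply convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By the two lemmas we may assume that $d\ge2$ and that $E$ is open and convex.
Having finite measure, $E$ is bounded. After an affine change of variables,
$\int_Ex\,dx=0$ and $\int_Exx^T\,dx$ is a multiple of the identity matrix.

Fix $u$ and let $D$ be the projection of $E$ onto $u^\perp$. For $y\in D$ write
$E_y=(c(y)-w(y),c(y)+w(y))$. By convexity, $c$ and $w>0$ are continuous on $D$.
Hence the equation in \eqref{eq:slices} holds whenever all $L_\alpha\by\in D$.
Each point of $D$ is the center of a ball $D'\subset D$ on which $\inf w\ge(1-\frac1k)\sup w$.
For $y\pm h\in D'$, apply Lemma~\ref{lemma:intervals}(b) to the slices given by
$\by=(y-h,h,h,0,\dots,0)$. The result is
\[c(y-h)+c(y+h)=2c(y).\]
The continuous function $c$ is thus locally affine, and so affine on the connected set $D$.

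What remains is the classical Bertrand-Brunn characterization of ellipsoids by midpoints
of parallel chords (see \cite{soltan}), of which we recall a standard proof.
The affine involution $R(y,z)=(y,2c(y)-z)$ maps $E$ onto itself. It fixes the centroid, so is
linear, and it preserves the second moments, so is orthogonal.
As $R-I$ has range $\R u$, the map $R$ is the orthogonal reflection in $u^\perp$.
Therefore $E$ is invariant under all such reflections, and is a ball.
\end{proof}

\section{Near equality}\label{section:near}

\begin{lemma}\label{lemma:compact}
There is $\eps_0=\eps_0(k,d)\in(0,1)$ with the following property.
If $|E_n|=1$, $|E_n\symdif B|\le\eps_0$, and $\Lambda(E_n)\to\gamma$,
then a subsequence of $(\one_{E_n})$ converges in $L^1(\R^d)$.
\end{lemma}

\begin{proof}
Pass to a subsequence such that $\one_{E_n}\to f$ in the weak-$*$ topology of $L^\infty$.
Then $0\le f\le1$ and $\int f\le1$. Define
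\[
g_n=\one_{E_n}-f,\qquad \mu=1-\int f\ge0,\qquad \sigma=1-\int f^2\ge0.
\]
Since $\int f^2\ge(\int_Bf)^2\ge(1-\eps_0)^2$, we have $\sigma\le2\eps_0$.
Since $|g_n|=\one_{E_n}+f-2f\one_{E_n}$,
\begin{equation}\label{eq:gn}
\lim_{n\to\infty}\norm{g_n}_1=1+\int f-2\int f^2\le2\sigma.
\end{equation}
So it is enough to prove that $\sigma=0$. We claim that
\begin{equation}\label{eq:twobounds}
c\gamma(\mu+\sigma^2)\le\gamma-\Lambda(f)\le C\sigma(\mu+\sigma^2)
\end{equation}
with constants $c,C>0$ depending only on $k$. If $2C\eps_0<c\gamma$, this forces $\sigma=0$.

\smallskip\noindent\emph{The lower bound.}
Let $\lambda(t)=|\{f>t\}|$ and $\theta=(k+1)2^{-k}<1$.
Insert $f=\int_0^1\one_{\{f>t\}}\,dt$ into each argument of $\T$ and apply
\eqref{eq:GCS} and \eqref{eq:BLL} to obtain
\begin{equation}\label{eq:layers}
\Lambda(f)\le\gamma\Big(\int_0^1\lambda^\theta\,dt\Big)^{2^k}.
\end{equation}
By Taylor's theorem,
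$\lambda^\theta\le1-\theta(1-\lambda)-\frac12\theta(1-\theta)(1-\lambda)_+^2$ for all $\lambda\ge0$.
Moreover,
\[
\mu=\int_0^1(1-\lambda)\,dt,\qquad
\sigma=\int_0^12t(1-\lambda)\,dt\le2\Big(\int_0^1(1-\lambda)_+^2\,dt\Big)^{1/2}.
\]
Hence $\int_0^1\lambda^\theta\,dt\le1-c(\mu+\sigma^2)$ with $c=\theta(1-\theta)/8$.
This integral lies in $[0,1]$, so the exponent $2^k$ in \eqref{eq:layers} may be dropped,
and the lower bound follows.

\smallskip\noindent\emph{The upper bound.}
Expand $\Lambda(f+g_n)-\Lambda(f)$, which tends to $\gamma-\Lambda(f)$, by multilinearity.
We sort the terms by the number of factors $g_n$.

A term with one such factor, at the index $\alpha$, equals $\int g_nK$ with $K\ge0$ independent of $n$.
The vertex opposite to $\alpha$ and its $k$ neighbors form a basis that omits $\alpha$, so
$\int K\le1$ by \eqref{eq:basis}. The term therefore tends to $0$.

A term with two such factors equals $\iint g_n(x)g_n(x')K(x,x')\,dx\,dx'$, with $K$
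independent of $n$ and $0\le K\le1$. To see this, use coordinates given by a basis containing both
indices, and integrate out the other $k-1$ variables. Let $Q$ be a ball. For each $x$ we have
$\int_Qg_n(x')K(x,x')\,dx'\to0$, so by dominated convergence the contribution of $Q\times Q$
tends to $0$. The rest is at most $2\norm{g_n}_1\int_{Q^c}|g_n|$ in absolute value, and
\[
\int_{Q^c}|g_n|\le|E_n\setminus Q|+\int_{Q^c}f\longrightarrow\mu+2\int_{Q^c}f.
\]
Letting $Q$ increase to $\R^d$ and using \eqref{eq:gn}, we find that the term has upper limit
at most $4\sigma\mu$.

For a term with three or more such factors, apply \eqref{eq:basis} with a basis containing three of
their indices. As every factor has $L^1$ norm at most $2$, the term is at most
$2^{k-2}\norm{g_n}_1^3$. Its upper limit is at most $2^{k+1}\sigma^3$.
Adding the terms completes the proof of \eqref{eq:twobounds}.
\end{proof}

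\begin{proof}[Proof of Theorem~\ref{thm:2}]
We may assume that $\eps\le\eps_0$ and, by scaling, consider only sets of measure $1$.
Let $\rho(E)$ be the infimum of $|E\symdif\Ell|$ over ellipsoids $\Ell$ of measure $1$.
Then $|\rho(E)-\rho(F)|\le|E\symdif F|$, and $\rho$ is invariant under measure-preserving affine maps.

If the theorem fails, there are sets $E_n$ with $\Lambda(E_n)\to\gamma$ and $\rho(E_n)\ge\eps$.
Join $E_n$ to $B$ by Lemma~\ref{lemma:chain}, with $a=\Lambda(E_n)-1/n$ and $\eta=\eps/2$.
Let $E_n'$ be the first set of the chain for which $\rho<\eps$. Then
\[
\eps/2\le\rho(E_n')<\eps\qquad\text{and}\qquad\Lambda(E_n')\to\gamma.
\]
After a measure-preserving affine map is applied to each $E_n'$, we have $|E_n'\symdif B|<\eps\le\eps_0$.
By Lemma~\ref{lemma:compact}, a subsequence converges in $L^1$, necessarily to the indicator function of
a set $E$ of measure $1$. By continuity, $\Lambda(E)=\gamma$ and $\rho(E)\ge\eps/2$.
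This contradicts Theorem~\ref{thm:1}.
\end{proof}

\begin{remark}\label{rem:lens}
The reduction to the Riesz-Sobolev inequality in \cite[Lemma~3.1]{christ} uses the identity
\[
\norm{B}_{U_k}^{2^k}=\gamma_{k-1,d}\int|B\cap(B+s)|^k\,ds,
\]
where $\gamma_{k-1,d}$ is the constant $\gamma$ of order $k-1$.
The left side equals $\int\norm{B\cap(B+s)}_{U_{k-1}}^{2^{k-1}}\,ds$, so the identity is correct
if $d=1$ or $k=2$. If $d\ge2$ and $k\ge3$, the lenses $B\cap(B+s)$ with $s\ne0$ are not ellipsoids,
and by Theorem~\ref{thm:1} the left side is strictly smaller than the right.
The proof given here makes no use of this identity, and covers all $d\ge1$ and $k\ge2$.
\end{remark}

\end{document}
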